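# Sparsity of Hawking Radiation in D+1 Space-Time Dimensions Including Particle Masses and Exact Grey Body Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known closed-form sparsities for massive Hawking radiation from Tangherlini black holes neglect grey body factors and assign massive particles the capture cross-section of light. We remove both assumptions for fields of spin 0, ½ and 1. First we prove a geometric optics law for the exact absorption cross-section, with an error bound uniform in dimension, mass and frequency. From it we obtain all five standard sparsities, each in terms of a single Bessel function. The relative error is $O((D+m/T)^{-1/2})$, with an absolute constant. For heavy particles the earlier model overestimates the sparsity by an unbounded factor. In high dimensions we locate the mass at which sparsity returns, $m r_{\rm H}\sim D^2\ln D/4\pi$, to within a vanishing fraction of the Hawking temperature $T$.

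*Keywords:* Hawking Radiation, Grey Body Factors, Higher Dimensions

## 1. Introduction to Sparsity with Grey Body Factors

A Schwarzschild black hole emits its quanta [1] at intervals much longer than their periods [2]. Gray, Schuster, Van-Brunt and Visser [3] called the ratio of these two times the *sparsity* $\eta$. Hod [4] observed that massless radiation stops being sparse when the number $D$ of space dimensions is large. Schuster [5] then gave closed expressions for every $D$ and every particle mass $m$. These rest on two working assumptions stated in [5]: grey body factors are left out, and the emitting area is the capture cross-section of massless particles.

Some information is available beyond these assumptions. Hod argued that geometric optics becomes accurate for massless emission as $D\to\infty$ [6], see also [7]. At fixed $D$, the massless high-energy cross-section has been studied with Regge poles [8]. For massive fields there are low-energy approximations [9, 10] and numerical results in low dimensions [11]. There are also rigorous lower bounds on individual grey body factors [12]. We know of no published formula for the total massive emission whose error is controlled in both $D$ and $m$.

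We set $\hbar=c=k_{\rm B}=1$ and start from Hawking's number and energy spectra for a free field,

$$
d\Gamma_{\rm n}=\frac{g\,\mathcal N(\omega)}{e^{\omega/T}+s}\frac{d\omega}{2\pi},\qquad d\Gamma_{\rm E}=\omega\,d\Gamma_{\rm n},\qquad \mathcal N=\frac1g\sum_{\text{modes}}\mathcal T,\qquad \omega>m. \tag{1}
$$

Here $\mathcal T$ is the exact transmission probability of a partial wave, and $s=-1$ for bosons, $s=+1$ for fermions. The degeneracy $g$ is $1$ for a minimally coupled scalar, $2^{\lfloor (D-1)/2\rfloor}$ for Dirac particles, $D$ for a Proca field and $D-1$ for photons. We write $k=\sqrt{\omega^2-m^2}$ and $v=k/\omega$.

The five sparsities of [5] are defined as follows. Three of them, $\eta_{{\rm peak},E,{\rm n}}$, $\eta_{{\rm peak},E,{\rm E}}$ and $\eta_{{\rm avg.},E,{\rm n}}$, equal $\bar\omega/(2\pi\Gamma_{\rm n})$. The frequency $\bar\omega$ is respectively the peak of the number spectrum, the peak of the energy spectrum, and $\Gamma_{\rm E}/\Gamma_{\rm n}$. The other two are

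$$
\eta_{{\rm avg.},\tau,{\rm n}}^{-1}=\int\frac{2\pi}{\omega}\,d\Gamma_{\rm n},\qquad \eta_{{\rm avg.},\lambda,{\rm n}}^{-1}=\int\frac{2\pi}{k}\,d\Gamma_{\rm n}.
$$

Exact spectra may oscillate, so we accept as a "peak" any frequency where the spectrum reaches at least half its supremum.

Throughout, the symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve only absolute constants, independent of $D$, $m$, $\omega$ and the partial wave. The letters $c$ and $C$ denote such constants.

## 2. Preliminaries for Massive Fields on Tangherlini Black Holes

Put $r_{\rm H}=1$ and $n=D-2\ge1$. The metric and temperature are

$$
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_{n+1}^2,\qquad f=1-r^{-n},\qquad T=\frac n{4\pi}.
$$

### 2.1 Classical capture

A particle is captured when its angular momentum is below $L_c$, where

$$
L_c^2=\min_{r>1}h,\qquad h=r^2\Big(\frac{\omega^2}{f}-m^2\Big)=h_1+h_2,\qquad h_1=k^2r^2,\quad h_2=\frac{\omega^2r^2}{r^n-1}.
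$$

Clearly $L_c\ge k$, and $L_c\ge\omega$ if $n\le2$. Evaluating $h$ at $r^n=3/2$ gives $L_c^2\le27\omega^2/4$.

In the variable $X=v^2(r^n-1)$, the minimum solves $2X(X+1)=n(X+v^2)$. It is therefore elementary in every dimension (compare [9, 13]):

$$
L_c^2=k^2\Big(1+\frac X{v^2}\Big)^{2/n}\Big(1+\frac1X\Big),\qquad X=\frac{n-2+\sqrt{(n-2)^2+8nv^2}}4. \tag{2}
$$

Define

$$
q=\max\Big\{0,\frac{(D-1)(D-4)}{D-2}\Big\},\qquad a=D-1-q\in[2,3].
$$

Then

$$
L_c^{D-1}=\Theta(v)\,k^q\omega^a,\qquad \Theta(v)=\Theta_0\,e^{O(v/n)}, \tag{3}
$$

where $\Theta_0=4$ for $D=3$, $\Theta_0=1$ for $D=4$, and

$$
\Theta_0=\Big[\Big(\frac{D-4}2\Big)^{\frac2{D-2}}\frac{D-2}{D-4}\Big]^{\frac{D-1}2}\ge1\qquad(D\ge5).
$$

Indeed, for $n=1$ the function $\Theta$ is smooth and positive on $[0,1]$, and for $n=2$ it is $(1+v)^3$. For $n\ge3$, stationarity in $X$ gives $d\ln\Theta/dv=2(n+1)v/[n(X+v^2)]\lesssim1/n$.

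### 2.2 One radial equation for all three spins

Introduce $x\in(0,\infty)$ by $r=\cosh^{2/n}y$ with $y=nx/2$. Primes denote $x$-derivatives. We abbreviate

$$
\theta=\tanh y=\sqrt f=\frac{r'}r,\qquad S=\frac1{\sinh y},\qquad p=\frac n{2\sinh 2y},\qquad \rho=r^n\theta=\tfrac12\sinh2y,
$$

and put $j=\ell(\ell+n)$. Every partial wave obeys an equation

$$
w''+Qw=0,\qquad Q=h-L^2+W, \tag{4}
$$

with $L=\ell+n/2$ for bosons and $L=\ell+(n+1)/2$ for fermions. We now find $W$ in each case.

*Spin 0.* The Klein–Gordon equation reads $(\rho\phi')'/\rho+(h-j)\phi=0$. Setting $w=\sqrt\rho\,\phi$ gives $W=p^2$.

*Spin ½.* The standard radial system [9, 10] becomes $G'\pm LG=e_+F$ and $F'\mp LF=-e_-G$, where $e_\pm=r(\omega/\theta\pm m)$. Since $e_+e_-=h$, eliminating $F$ and setting $w=G/\sqrt{e_+}$ gives

$$
W=\alpha'-\alpha^2\mp2L\alpha,\qquad \alpha=\frac{e_+'}{2e_+}=\frac\theta2-\frac{p\,\omega}{\omega+m\theta}. \tag{5}
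$$

The Dirac current $\operatorname{Im}\bar GF$ equals $\operatorname{Im}\bar ww'$.

*Spin 1.* For the modes built on scalar harmonics $\mathbb Y$ we use the ansatz of Frolov, Krtouš, Kubizňák and Santos [14], whose static limit is discussed in [15]. We verify it directly.

Let $\partial_*=f\partial_r$, let $\beta\ne0$ solve $j\beta^2+n\omega\beta=m^2$, and put $\Sigma=1+\beta^2r^2$. Take

$$
A=e^{-i\omega t}\big[(-iP\,dt+B\,dr_*)\mathbb Y+Z\,d\mathbb Y\big],\qquad P=\frac{\omega Z+\beta r\,\partial_*Z}\Sigma,\qquad B=\frac{\partial_*Z-\beta\omega rZ}\Sigma .
$$

Equivalently, $P=\omega Z+\beta rB$ and $\partial_*Z=B+\beta rP$. The Lorenz condition is $\omega P+r^{-n-1}\partial_*(r^{n+1}B)=jfZ/r^2$. It implies

$$
\partial_*P-\omega B=\beta f\,(jZ/r-nB).
$$

The angular and radial field equations are

$$
\beta(\partial_*P-\omega B+nfP/r)=m^2fZ/r,\qquad j\beta P/r-\omega(\partial_*P-\omega B)/f=m^2B.
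$$

Both now reduce to the quadratic equation for $\beta$. The time component follows by taking a divergence.

The Lorenz condition itself reads $(\Sigma/\rho)(\rho Z'/\Sigma)'+(h-j-2\beta\omega r^2/\Sigma)Z=0$. With $w=\sqrt{\rho/\Sigma}\,Z$ and $\varphi=\beta^2r^2/\Sigma$, this is (4) with

$$
W=p^2+(n-2\omega/\beta)\varphi+\theta^2\varphi(2-3\varphi). \tag{6}
$$

An ingoing $Z$ gives a field regular on the future horizon, because $B+iP=(1+i\beta r)(\partial_*Z+i\omega Z)/\Sigma$. At infinity, the longitudinal and transverse amplitudes of both the incoming and the outgoing wave are proportional to $(m/\beta,\sqrt j)$. The two roots satisfy $\beta_+\beta_-=-m^2/j$, so they give orthogonal polarisations. These therefore scatter independently, with the reflection probabilities of (4). For $\ell=0$ there is one root and one mode. For photons one omits $\beta=0$ and $\ell=0$.

The modes built on vector harmonics obey $(r^2/\rho)(\rho Z'/r^2)'+(h-j-n+1)Z=0$. Setting $w=\sqrt\rho\,Z/r$ gives $W=p^2+1-\theta^2$.

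### 2.3 Multiplicities

The degeneracies on $S^{n+1}$ are as follows [16].

- Scalar harmonics: $M^{\rm S}=(2\ell+n)(\ell+n-1)!/(\ell!\,n!)$.
- Vector harmonics, $\ell\ge1$: $M^{\rm S}\,nj/(j+n-1)$.
- Spinor harmonics, both signs together: $2g\binom{\ell+n}n$.

The first and third equal $2g/n!$ times a product of $n$ factors, placed symmetrically about $L$ and within $n/2$ of it. Pairing the factors shows that this product, divided by $L^n$, lies between $\max(0,1-n^3/L^2)$ and $1$. For spin 1, the total number of modes divided by $gM^{\rm S}$ lies between $1-n/L$ and $1$. So the number $M_L$ of modes with label $L$ always satisfies

$$
1-\frac{2n^{3/2}}L\le\frac{M_L}{2gL^n/n!}\le1 . \tag{7}
$$

## 3. Sparsity Results and Comparison with Earlier Work

The classical counterpart of $\mathcal N$ is $\mathcal N_{\rm cl}=2L_c^{D-1}/(D-1)!$. The quotient $\mathcal N/\mathcal N_{\rm cl}$ is the polarisation-averaged absorption cross-section divided by the classical capture cross-section at velocity $v$.

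**Theorem 1.** *There is an absolute $\varepsilon_0>0$ with the following property. For spins 0, ½ and 1, all $D\ge3$ and all $\omega>m\ge0$,*

$$
\mathcal N=\mathcal N_{\rm cl}\,\big(1+O(\varepsilon)\big)\qquad\text{whenever}\qquad \varepsilon:=\frac{n^{3/2}}{L_c}\le\varepsilon_0 .
$$

To state the sparsities, put

$$
z=\frac mT,\qquad N=D+z,\qquad \xi_*=\frac D2+\sqrt{\frac{D^2}4+z^2},\qquad C_D=\frac{2\Theta_0T^{D-1}}{(D-1)!}.
$$

For $b\ge-1$ we use the standard integral

$$
I_b(z)=\int_z^\infty(\xi^2-z^2)^{b/2}e^{-\xi}d\xi=\frac{\Gamma(1+b/2)}{\sqrt\pi}(2z)^{\frac{b+1}2}K_{\frac{b+1}2}(z).
$$

**Theorem 2.** *There is an absolute $N_0$ such that, for spins 0, ½ and 1 and all $D\ge3$, $m\ge0$ with $N\ge N_0$, every entry of Table 1 holds with relative error $O(N^{-1/2})$.*

| Quantity computed from (1) | Closed form |
|---|---|
| $\eta_{{\rm peak},E,{\rm n}}$, $\eta_{{\rm peak},E,{\rm E}}$, $\eta_{{\rm avg.},E,{\rm n}}$, $\eta_{{\rm avg.},\tau,{\rm n}}$ | $\eta_0:=\big[g\,C_D\,\xi_*^{a-1}I_q(z)\big]^{-1}$ |
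| $\eta_{{\rm avg.},\lambda,{\rm n}}$ | $\big[g\,C_D\,\xi_*^{a}I_{q-1}(z)\big]^{-1}$ |
| $\Gamma_{\rm n}$ | $g\,T\,C_D\,\xi_*^aI_q(z)/2\pi$ |
| $\Gamma_{\rm E}$ | $g\,T^2C_D\,\xi_*^{a+1}I_q(z)/2\pi$ |

*Table 1: Sparsities and fluxes of a Tangherlini black hole, including particle masses and grey body factors.*

The table covers large mass at fixed dimension, large dimension at any mass, and every joint limit. It has two main consequences.

**Corollary 1.** *Let $\eta^{\rm S}$ be the value of $\eta_{{\rm avg.},\tau,{\rm n}}$ in the model of [5], defined by its equations (8) and (17) at zero chemical potential. For sufficiently large $N$,*

$$
\frac{\eta^{\rm S}}{\eta_{{\rm avg.},\tau,{\rm n}}}\asymp\sqrt D\,\Big(1+\frac zD\Big)^{(a-1)/2}.
$$

*The exponent is $1/2$ for $D=3$ and $D/(2D-4)$ for $D\ge4$.*

The factor $\sqrt D$ is a normalisation: [5] uses the cross-section itself as the emitting area, rather than the sphere having that cross-section. The second factor cannot be removed by any mass-independent choice of area. It arises because slow particles are focused gravitationally. For heavy particles, the exact grey body factors thus make the radiation less sparse than the model predicts.

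**Corollary 2.** *For large $D$, the equation $\eta_0=1$ has exactly one root $z_D$. The four exact sparsities in the first row of Table 1 are below $1$ for all $z\le z_D-CD^{-1/2}$, and above $1$ for all $z\ge z_D+CD^{-1/2}$. Moreover,*

$$
z_D=D\Big(\ln D+\tfrac12\ln\ln D+\tfrac12-\ln4\pi+o(1)\Big)+\ln g .
$$

It was noted in [5] that a sufficiently large mass restores sparsity. Corollary 2 says which mass does so. The rest of this section contains the proofs.

### 3.1 Warm-up: The Shape of the Barrier

Let $x_c$ be the minimum point of $h$. For $L\neq L_c$ define

$$
u=h-L_c^2,\qquad \Delta=L-L_c,\qquad \delta=L^2-L_c^2,\qquad Y=u+|\delta|,
$$

$$
\mu_+=\frac{\sqrt n}{|\Delta|},\qquad \mu=\mu_++\frac n{\sqrt{|\delta|}}+\frac n\omega .
$$

**Lemma 1.** *The function $h$ is convex in $x$. If $\mu\le1$, then $|W|\lesssim\mu Y$ and $|Q'|\lesssim\mu Y^{3/2}$ for all $x$. On $x\ge x_c$ the same statement holds with $\mu_+$ in place of $\mu$, and also $u'^2\lesssim n\,u\,h$.*

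*Proof.* Put $\lambda=n/\theta=n\sqrt{1+S^2}$. Direct differentiation gives

$$
h_1''=h_1\big(4\theta^2+n\operatorname{sech}^2y\big),\qquad h_2''=h_2\big[(2\theta-\lambda)^2+n\operatorname{sech}^2y+\tfrac12n^2S^2\big].
$$

Since $h_1\operatorname{sech}^2y\le h_2$, we get $0<h''\lesssim h+\lambda^2h_2$.

Evaluating $h$ at $2^{1/n}r$ shows that $L_c^2\le4^{1/n}(h_1+h_2/2)$. Together with $\omega^2S^2\le h_2$ and $L_c\le3\omega$, this gives

$$
h_2\le2u+\frac{3L_c^2}n,\qquad S^2\lesssim\frac1n+\frac u{\omega^2}. \tag{8}
$$

Hence $h''\lesssim nL_c^2+n^2u+n^2u^2/\omega^2$. Multiplying by $u'$ and integrating from $x_c$ yields

$$
|u'|\lesssim\sqrt n\,L_c\sqrt u+nu+nu^{3/2}/\omega. \tag{9}
$$

Both $S$ and $h_2/h$ decrease with $x$. So on $x\ge x_c$, (8) gives $S^2\lesssim1/n$ and $h_2\le3h/n$. There $h''\lesssim nh$, and thus $u'^2\lesssim nuh$.

Next we claim that, for all spins,

$$
|W|\lesssim L+\sqrt Y+Lp+n^2S^2,\qquad |W'|\lesssim L+\sqrt Y+n^2S^2(L+nS). \tag{10}
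$$

We use the elementary relations

$$
\lambda p=\tfrac14n^2S^2,\quad p\le n\min(S,S^2),\quad \theta'=2p\theta\le\tfrac n2,\quad |p'|\le\lambda p,\quad |p''|\le2\lambda^2p,\quad n\le2L.
$$

They settle the terms $p^2$ and $1-\theta^2$ at once. In (5) they give $|\alpha|\lesssim1+p$, $|\alpha'|\lesssim\lambda p$ and $|\alpha''|\lesssim\lambda^2p$, which proves (10) for spin ½.

In (6) we have $\varphi'=2\theta\varphi(1-\varphi)$. So $W-p^2$ and its derivative are $O\big(n+\min(\omega r,\omega/|\beta|)\big)$. If $m\le\omega/2$, then $\omega r\lesssim\sqrt h\le L+\sqrt Y$. Otherwise the equation for $\beta$ gives $(\omega/\beta)^2\le4(j+n\omega/|\beta|)$, so $\omega/|\beta|\lesssim L$. This proves (10).

Finally, note that

$$
L,\ L_c,\ \sqrt Y\le Y/|\Delta|,\qquad L\le3\omega+\sqrt Y,\qquad n\le\mu\sqrt Y .
$$

Thus (9) gives $|u'|\lesssim\mu Y^{3/2}$, and $u'^2\lesssim nuh$ gives $|u'|\lesssim\mu_+Y^{3/2}$ on $x\ge x_c$.

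Where $S^2\lesssim1/n$, which includes all of $x\ge x_c$, (10) gives

$$
|W|\lesssim L+\sqrt Y\lesssim\mu_+Y,\qquad |W'|\lesssim nL+\sqrt Y\lesssim\mu_+Y^{3/2}.
$$

The last step uses $Y\ge L|\Delta|$, $L\ge n/2$ and $|\Delta|\ge1$.

Elsewhere $S^2\lesssim u/\omega^2$, by (8). There the remaining terms in (10) obey

$$
Lp\le n(3\omega S^2+\sqrt Y S)\lesssim\mu Y,\qquad n^2S^2\lesssim\mu^2Y,\qquad n^2S^2(L+nS)\lesssim\mu^2Y^{3/2}.\qquad\square
$$

### 3.2 Gory Details: A Single Partial Wave

Let $w$ be the solution of (4) with unit flux incident from infinity that is purely ingoing at the horizon. Then $|\operatorname{Im}\bar ww'|=\mathcal T>0$ everywhere. Where $Q>0$ and $|\gamma|<1$, define

$$
\gamma=\frac{Q'}{4Q^{3/2}},\qquad E_0=Q^{1/2}|w|^2+Q^{-1/2}|w'|^2,\qquad R=2\operatorname{Re}\bar ww',\qquad E=\frac{E_0+\gamma R}{\sqrt{1-\gamma^2}}.
$$

The next lemma is a form of Liouville–Green error control [17], close in spirit to Visser's bound [12]. We combine it with the zero-counting argument of fewnomial theory [18].

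**Lemma 2.** *On an interval where $Q>0$ and $|\gamma|\le\gamma_0\le1/2$, one can write $E=2\mathcal T\cosh\chi$, and $\chi$ varies by at most $C\gamma_0$. If the interval reaches the horizon, then $E\to2\mathcal T$ there. If it reaches infinity, then $E\to2(2-\mathcal T)$ there.*

*Proof.* Equation (4) gives $E_0'=-\gamma R'$. With $\hat R=(R+\gamma E_0)/\sqrt{1-\gamma^2}$ we find

$$
E'=\frac{\gamma'\hat R}{1-\gamma^2},\qquad E^2-\hat R^2=E_0^2-R^2\ge4\mathcal T^2 .
$$

So $\chi\ge0$ is defined and continuous, and $|\chi'|\le\frac43|\gamma'|$ wherever $\chi>0$. It suffices to show that $\gamma$ has an absolutely bounded number of intervals of monotonicity.

The function $Q$ is rational of bounded degree in $\theta$ and $r^2=(1-\theta^2)^{-2/n}$. So are $Q'$ and $Q''$. After clearing denominators, the condition $2QQ''-3Q'^2=0$ for $\gamma'=0$ becomes

$$
\sum_iP_i(\theta)(1-\theta^2)^{-2i/n}=0 .
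$$

The number of terms and the degrees of the polynomials $P_i$ are absolutely bounded.

Divide by one of the powers of $1-\theta^2$, and differentiate in $\theta$ until the corresponding term disappears. The result is a sum of the same kind, with other real exponents and one term fewer. If it vanishes identically, the function we differentiated was a polynomial of bounded degree. Otherwise Rolle's theorem applies. By induction, the original sum either vanishes identically or has boundedly many zeros in $(0,1)$.

It remains to compute the limits. At infinity $\gamma\to0$, and $w$ is asymptotically a sum of the waves $Q^{-1/4}e^{\mp i\int\sqrt Q}$, with squared amplitudes $1$ and $1-\mathcal T$. This gives $E\to2(2-\mathcal T)$.

At the horizon $Q=(\nu^2+\frac14)/x^2+O(1/x)$, where $\nu=2\omega/n$. Up to a phase, $w\sim\sqrt{\mathcal T/\nu}\,x^{1/2-i\nu}$, and $\gamma\to-(4\nu^2+1)^{-1/2}$. Substitution gives $E\to2\mathcal T$. $\square$

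**Lemma 3.** *There is an absolute $\mu_0>0$ such that the following hold.*

1. *If $L<L_c$, then $1-\mathcal T\lesssim\mu^2$.*
2. *If $L>L_c$ and $\mu\le\mu_0$, then $\mathcal T\lesssim e^{-c\Delta/\sqrt n}$.*
3. *If $\omega\le3n/\mu_0$ and $L\ge C(\omega+\sqrt n)$, then $\mathcal T\lesssim(n/\omega)(3\omega/L)^{L/20}$.*

*Proof.* We take $\mu_0$ so small that Lemma 1 gives $|W|\le Y/50$, and $|\gamma|\le1/2$ wherever $Q\ge Y/50$.

*Part 1.* The claim is trivial for $\mu>\mu_0$. Otherwise $Q=Y+W\asymp Y$ everywhere, so $|\gamma|\lesssim\mu$. By Lemma 2, $\chi(0)=0$ and $1-\mathcal T=\tanh^2(\chi(\infty)/2)\lesssim\mu^2$.

*Part 2.* Let $x_-<x_c<x_+$ be the points where $u=8\delta/9$, and let $\tilde x_\pm$ be those where $u=10\delta/9$. Put $d_\pm=|x_\pm-x_c|$ and $K=\sqrt\delta/4$. Convexity gives $|\tilde x_\pm-x_\pm|\le d_\pm/4$. From $Q=u-\delta+W$ and $|W|\le Y/50$ we obtain three regions:

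- between $x_-$ and $x_+$, we have $K^2\le-Q\lesssim K^2$;
- between $x_\pm$ and $\tilde x_\pm$, we have $|Q|\le4K^2$;
- beyond $\tilde x_\pm$, we have $Q\ge Y/50$.

Lemma 2 applies in the outer regions. It gives $|w'|^2+4K^2|w|^2\lesssim K$ at $\tilde x_\pm$. Where $|Q|\le4K^2$, the logarithmic derivative of this quantity is at most $4K$ in modulus. Hence

$$
|w(x_\pm)|\lesssim K^{-1/2}e^{Kd_\pm/2}. \tag{11}
$$

On $[x_-,x_+]$, apply the maximum principle to the real part of any constant phase multiple of $w$. This gives

$$
|w(x)|\le|w(x_-)|\,e^{-K(x-x_-)}+|w(x_+)|\,e^{-K(x_+-x)}. \tag{12}
$$

Suppose $Kd_+\ge4$, and let $x_1=x_c+d_+/4$. By (11) and (12), $|w|\lesssim K^{-1/2}e^{-Kd_+/4}$ within distance $1/K$ of $x_1$. Since $|w''|\lesssim K^2|w|$ there, also $|w'(x_1)|\lesssim K^{1/2}e^{-Kd_+/4}$. Evaluating the flux at $x_1$ gives

$$
\mathcal T\lesssim e^{-Kd_+/2}.
$$

For $Kd_+<4$ this bound is trivial.

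On $[x_c,x_+]$, Lemma 1 gives $u'\lesssim\sqrt n\,L\sqrt u$. Thus $d_+\gtrsim\sqrt\delta/(\sqrt n\,L)$, and $Kd_+\gtrsim\delta/(\sqrt n\,L)\ge\Delta/\sqrt n$.

*Part 3.* For large $C$ we have $\mu_+\le\mu_0$ and $K\ge L/5$. So (11) still holds at $x_+$. From $h'\le2h$ and $h(x_+)\ge8L^2/9$ we get $d_+\ge\ln(L/3\omega)\ge8$.

We replace $x_-$ by $x_0=C_1/L$. We choose first $C_1$ and then $C$ large, so that $x_0\le1$. Because $\nu\lesssim1$, we have $h(x_0)\lesssim\omega^2+\nu^2/x_0^2$, which is then below $8\delta/9$. By convexity, $u\le8\delta/9$ on $[x_0,x_+]$. On that interval (10) gives $|W|\lesssim L+L/x+1/x^2$, which is below $\delta/50$. So (12) holds with $x_0$ in place of $x_-$.

On $(0,x_0]$ the variable $y$ is at most $C_1$. Expanding the explicit potentials there gives $Q=(\nu^2+\frac14)/x^2+Q_1$ with $|Q_1|\lesssim L/x$. Up to a phase, $\psi=w/\sqrt x$ solves

$$
\psi(x)=\sqrt{\mathcal T/\nu}\,x^{-i\nu}-\int_0^x\frac{\sin(\nu\ln(x/\hat x))}\nu\,\hat x\,Q_1(\hat x)\,\psi(\hat x)\,d\hat x .
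$$

The kernel is $O(L\ln(x_0/\hat x))$, whose integral over $(0,x_0)$ is $O(1)$. Gronwall's inequality gives $|w(x_0)|\lesssim(K\nu)^{-1/2}$.

Finally, $x_1-x_0\ge d_+/8$. Evaluating the flux at $x_1$ as before yields $\mathcal T\lesssim\nu^{-1}e^{-Kd_+/4}$, which implies the claim. $\square$

### 3.3 Adding Up: The Cross-Section

*Proof of Theorem 1.* By (7) and comparison of sums with integrals,

$$
\frac1g\sum_{L\le L_c}M_L=\mathcal N_{\rm cl}\,\big(1+O(\varepsilon)\big).
$$

We must bound the error made by replacing each $\mathcal T$ with this sharp cut-off. By (7),

$$
M_L/g\le\frac{(n+1)\,\mathcal N_{\rm cl}}{L_c}\,e^{n\Delta/L_c}.
$$

So it suffices to show that the errors in $\mathcal T$, weighted by $e^{n\Delta/L_c}$ and summed over $L$, total $O(\sqrt n)$.

For $L<L_c$, use $|\delta|\ge L_c|\Delta|$ and $3\omega\ge L_c\ge|\Delta|$. These give

$$
\mu^2\lesssim\frac n{\Delta^2}\Big(1+\frac{n|\Delta|}{L_c}\Big).
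$$

The weight absorbs the bracket. By part 1 of Lemma 3, these modes contribute $\lesssim\sum_L\min(1,n/\Delta^2)\lesssim\sqrt n$.

The labels with $0\le\Delta\le C\sqrt n$ trivially contribute $O(\sqrt n)$. For $\Delta>C\sqrt n$ we have $\mu\le1/C+\sqrt{\varepsilon/C}+3\varepsilon\le\mu_0$. By part 2, these modes contribute $\lesssim\sum_Le^{-(c-\varepsilon)\Delta/\sqrt n}\lesssim\sqrt n$, provided $\varepsilon_0\le c/2$. $\square$

We also need a rough bound at the frequencies that Theorem 1 leaves out.

**Lemma 4.** *If $\varepsilon>\varepsilon_0$ and $N$ is large, then $\mathcal N\lesssim\min(1,\omega^2)\,(Cn^{3/2})^{n+1}/(n+1)!$.*

*Proof.* Let $\Lambda=Cn^{3/2}$, with $C$ large enough that $\Lambda\ge2L_c$.

If $\omega\ge1$, then $\mathcal T\lesssim e^{-cL/\sqrt n}$ for $L\ge\Lambda$. This follows from part 2 of Lemma 3 when $\omega\ge3n/\mu_0$, and from part 3 otherwise.

If $\omega<1$, then $z<4\pi$, so $n$ is large. Part 3 then applies to every $L\ge n/2$ and gives $\mathcal T\lesssim\omega^2e^{-L/40}$.

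In both cases, the labels $L<\Lambda$ obey the stated bound by (7). So do the others, because $(L/\Lambda)^n\le e^{L/(C\sqrt n)}$ and we may take $1/C\le c/2$. $\square$

### 3.4 The Thermal Average: Sparsities

Write $\xi=\omega/T$ and $\kappa=k/T$, and note that $N/2\le\xi_*\le N$. For $\max(-1,D-6)\le b\le D$, let $\langle\cdot\rangle_b$ denote the average with density $\kappa^be^{-\xi}/I_b$ on $\xi>z$. Integration by parts gives

$$
\big\langle(\kappa^2-(b+2)\xi)\,\Phi\big\rangle_b=\big\langle\kappa^2\,d\Phi/d\xi\big\rangle_b . \tag{13}
$$

Factorise $\kappa^2-(b+2)\xi=(\xi-\xi_1)(\xi+\xi_2)$, where $\xi_2\ge0$ and $\xi_1=\xi_*+O(1)$. Put $\zeta=\xi-\xi_1$ and take $\Phi=\zeta^7/(\xi+\xi_2)$. Since $\kappa\le\xi$, we obtain

$$
\langle\zeta^8\rangle_b\le7\xi_1\langle\zeta^6\rangle_b+8\langle|\zeta|^7\rangle_b .
$$

Hölder's inequality then gives $\langle\zeta^8\rangle_b\lesssim N^4$. Therefore

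$$
\langle\xi^\sigma\rangle_b=\xi_*^\sigma\big(1+O(N^{-1/2})\big)\qquad(0\le\sigma\le8). \tag{14}
$$

The choices $\Phi=1$, $\kappa^2$ and $\kappa^{-2}$ in (13) give, in turn,

$$
\langle\kappa^2\rangle_b\asymp DN,\qquad \langle\kappa^4\rangle_b\lesssim(DN)^2,\qquad b\,\langle\xi/\kappa^2\rangle_b=1\quad(b>0). \tag{15}
$$

For the middle bound, apply Cauchy–Schwarz to $\langle\kappa^4\rangle_b=(b+4)\langle\xi\kappa^2\rangle_b$.

*Proof of Theorem 2.* For $(i,l)\in\{(0,-1),(0,0),(0,1),(1,0)\}$ we show that

$$
\int_z^\infty\frac{\mathcal N\,\kappa^{-i}\xi^l}{e^\xi+s}\,d\xi=C_D\,\xi_*^{a+l}I_{q-i}(z)\,\big(1+O(N^{-1/2})\big). \tag{16}
$$

This yields every entry of Table 1 except the two peak sparsities. Put $b=q-i$ and $\sigma=a+l\in[1,4]$.

*Frequencies with $\varepsilon\le\varepsilon_0$.* Here $1/\xi\lesssim n/L_c\le\varepsilon$. So Theorem 1 and (3) give

$$
\frac{\mathcal N}{e^\xi+s}=C_D\,\kappa^q\xi^ae^{-\xi}\,e^{O(v/n+\varepsilon)}. \tag{17}
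$$

These frequencies therefore contribute $C_DI_b\,\langle\xi^\sigma(1+O(v/n+\varepsilon))\rangle_b$. Extending the average to all frequencies is allowed, because $\varepsilon>\varepsilon_0$ on the added set.

By (14) and (15),

$$
\langle\xi^\sigma v\rangle_b/n=\langle\xi^{\sigma-1}\kappa\rangle_b/n\lesssim N^{\sigma-1/2}.
$$

If $n\le2$, then $L_c\ge m$, so $\varepsilon\lesssim1/N$ at all frequencies. If $n\ge3$, then $b\ge n/9$, and $L_c\ge k$ gives $\varepsilon\lesssim\sqrt n/\kappa$. Hence

$$
\langle\xi^\sigma\varepsilon\rangle_b\lesssim\sqrt n\,\langle\xi^{2\sigma-1}\rangle_b^{1/2}\langle\xi/\kappa^2\rangle_b^{1/2}\lesssim N^{\sigma-1/2}.
$$

With (14), this gives the right-hand side of (16).

*Frequencies with $\varepsilon>\varepsilon_0$.* For large $N$ these occur only if $n\ge3$, and they have $\kappa\lesssim\sqrt n$. We combine Lemma 4 with $\min(1,\omega^2)\lesssim n^2\xi^2/(1+\xi)^2$ and $(e^\xi+s)^{-1}\le(1+1/\xi)e^{-z}$. The result is

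$$
\frac{\mathcal N}{e^\xi+s}\le C^nC_D\,n^{n/2}e^{-z}\frac\xi{1+\xi}. \tag{18}
$$

Since $d\xi=\kappa\,d\kappa/\xi$, their contribution to (16) is at most $C^nC_D\,n^{n/2}N^le^{-z}$.

On the other hand, restricting the integral $I_b$ to $N\le\xi\le N+1$ shows that

$$
\xi_*^{a+l}I_b\ge C^{-n}(DN)^{n/2}N^le^{-z}.
$$

The relative contribution is thus at most $(C/N)^{n/2}\lesssim N^{-1/2}$. This proves (16).

*Peaks.* Let $F=\kappa^q\xi^{a+l}e^{-\xi}$ with $l\in\{0,1\}$. The function $\kappa^2/\xi$ has slope at least $1$ and equals $D$ at $\xi_*$. Also $q\ge D-4$ and $q+a+l\le D$. For $U>0$ it follows that

$$
\frac{d\ln F}{d\xi}\le-\frac U{D+U}\ \text{ at }\xi_*+U,\qquad \frac{d\ln F}{d\xi}\ge\frac{U-4}D\ \text{ at }\xi_*-U\quad(U\ge4).
$$

Moreover, $d\ln F/d\xi\ge-1$ everywhere. Consequently

$$
F(\xi_*\pm U)\lesssim F(\xi_*)\,e^{-c\min(U,\,U^2/D)}. \tag{19}
$$

At $\xi_*$ we have $\varepsilon\lesssim N^{-1/2}$, so (17) applies there. The bound (18) on the spectrum is smaller than its value at $\xi_*$ by a factor $(C/N)^{n/2}$. Thus every peak has $\varepsilon\le\varepsilon_0$. By (17) and (19), it lies at $\xi_*+O(\sqrt D)=\xi_*(1+O(N^{-1/2}))$. $\square$

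*Proof of Corollary 1.* Let $V$ be the volume of the unit $(D-1)$-ball and $\Omega$ the area of the unit $(D-1)$-sphere. Then $V\Omega=2(2\pi)^{D-1}/(D-1)!$ and $\Omega/V\asymp\sqrt D$. The massless cross-section is $V\Theta(1)$, so the model of [5] is

$$
d\Gamma_{\rm n}^{\rm S}=\frac{gV^2\Theta(1)\,k^{D-1}dk}{(2\pi)^D(e^\xi+s)} .
$$

Expanding the Bose factor shows that $\int\kappa^nd\xi/(e^\xi+s)$ lies between $I_n/2$ and $\pi^2I_n/6$. Hence $1/\eta^{\rm S}\asymp gC_DI_n/\sqrt D$.

Now $I_n/I_q=\langle\kappa^{a-1}\rangle_q$, which is $\asymp(DN)^{(a-1)/2}$ by (15) and Hölder's inequality. Dividing by $\eta_0$ gives the claim. $\square$

*Proof of Corollary 2.* We have $dI_q/dz=-qzI_{q-2}$ and $I_q=qI_{q-2}\langle\xi\rangle_{q-2}$. Also $d\ln\xi_*/dz=O(z/N^2)$. By (14),

$$
\frac{d\ln\eta_0}{dz}=\frac z{\xi_*}\big(1+O(N^{-1/2})\big). \tag{20}
$$

So $\eta_0$ is strictly increasing for large $D$.

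Take $l=0$ in $F$. By (19) and $d\ln F/d\xi\ge-1$, the integral $\int F\,d\xi\asymp\xi_*^aI_q$ lies between $cF(\xi_*)$ and $C\sqrt D\,F(\xi_*)$. Since $\ln\Theta_0=O(\ln D)$, Stirling's formula gives

$$
\ln\eta_0=\xi_*-\frac D2\ln(D\xi_*)+D\ln\frac{4\pi}e-\ln g+O(\ln N).
$$

This is negative at $z=0$ and tends to infinity with $z$. Hence there is exactly one root.

At the root, $\Xi=\xi_*/D\ge1$ satisfies

$$
\Xi-\tfrac12\ln\Xi=\ln\frac{eD}{4\pi}+\frac{\ln g}D+O\Big(\frac{\ln(D\Xi)}D\Big).
$$

Since $\ln g=O(D)$, we get $\Xi\sim\ln D$, and so $\ln\Xi=\ln\ln D+o(1)$. The expansion of $z_D$ follows from $z=D\sqrt{\Xi^2-\Xi}=D(\Xi-\frac12+o(1))$.

Near $z_D$, the slope (20) tends to $1$. By Theorem 2, $\ln\eta=\ln\eta_0+O(D^{-1/2})$ for every $z$. Together with the monotonicity of $\eta_0$, this proves the remaining assertion. $\square$

## 4. Conclusion

We have replaced the heuristic massive sparsities of [5] by expressions derived from the wave equations, with one error bound covering high dimension and large mass together. The same argument proves, for spins 0, ½ and 1, the geometric optics behaviour proposed for massless fields in [6], and extends it to arbitrary mass.

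The velocity dependence of the cross-section changes the leading behaviour. At fixed $D\ge4$ and $z\to\infty$, Table 1 gives $\Gamma_{\rm n}\propto z^{D(D-1)/(2D-4)}e^{-z}$, whereas the model of [5] gives $z^{D/2}e^{-z}$. In high dimensions, sparsity returns at $mr_{\rm H}\sim D^2\ln D/4\pi$.

We have not evaluated the absolute constants. Our results therefore do not determine the moderate dimension at which massless radiation first stops being sparse. Nor have we treated gravitons, charge or rotation. For the last two, the convexity used in Lemma 1 would have to be re-examined, and superradiance taken into account.
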